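\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\field}{{\bf k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bpsi}{\overline{\psi}}
\newcommand{\bPsi}{\overline{\Psi}}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\im}{im}

\title{Socles of Buchsbaum modules by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Novik and Swartz expresses the socle of an Artinian reduction of a graded Buchsbaum module in terms of local cohomology. It is given here a short proof that starts from the definition of a Buchsbaum module. The proof is one induction, on the length of a partial system of parameters, and it uses one commutative square. It is valid over every field, for parameters of arbitrary degrees, and over local rings. The known description of Goto's submodule follows from the same square.
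\end{abstract}

\section{Introduction}

The subject of this note is the socle of $M/\Theta M$, where $M$ is a Buchsbaum module and $\Theta$ is a system of parameters. We first recall the origin of the problem and the existing proofs. Terminology is explained in Section~2.

Stanley showed that the $h$-vector of a Cohen--Macaulay complex is the Hilbert function of an Artinian reduction of its face ring, see \cite[Chapter II]{St}. Schenzel \cite{Sch81} computed this Hilbert function for Buchsbaum complexes, where the Betti numbers enter as correction terms. Novik and Swartz \cite[Theorem 2.2]{NS} then found that, for any graded Buchsbaum module of dimension $d$, the socle of an Artinian reduction consists of $\binom dj$ shifted copies of the $j$th local cohomology module for each $j<d$, together with a part of the socle of the $d$th one. From this they deduced K\"uhnel's conjecture on the Euler characteristic of triangulated manifolds and Kalai's lower bound on the number of edges.

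The proof in \cite{NS} is a diagram chase through a family of subquotients of $M$ indexed by pairs of sets of parameters. A closely related statement for Buchsbaum local rings is due to Goto \cite[Proposition 3.6]{Go}. Murai, Novik, and Yoshida \cite[Theorem 2.3]{MNY} proved its graded version for modules by adapting the chase of \cite{NS}. For local rings, the total length of the lower local cohomology terms is also obtained in \cite[Lemma 3.3]{MQ}, by combining earlier formulas for multiplicities and generalized fractions. A topological proof of the resulting inequalities on face numbers, with rational coefficients, was given by Ayzenberg \cite{Ay}; it does not concern general modules.

Here we prove the theorem of Novik and Swartz, Theorem~\ref{main} below, without the chase and without quoting any result about Buchsbaum modules. The idea is to prove more. Theorem~\ref{partial} treats every \emph{partial} system of parameters, and asserts in addition that the socle maps \emph{onto} local cohomology when the system is not full. Its inductive step applies the hypothesis twice to the same shortened sequence. Applied to $M/\theta M$, where $\theta$ is the omitted parameter, it gives all the lower summands but one. Applied to $M$ itself, it gives the missing one. Two ingredients come from \cite{NS}: the composite of connecting homomorphisms, and the use of naturality to find preimages in the socle. The contribution of this note is the induction.

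Section~2 contains the whole proof. In Section~3 we recover the results of Goto and of Murai, Novik, and Yoshida, as well as the inequalities on face numbers. Section~4 has a comparison with \cite{NS} and an example.

\section{Socles and partial systems of parameters}

Let $\field$ be any field, let $S=\field[x_1,\ldots,x_n]$ have its standard grading, and let $\m=(x_1,\ldots,x_n)$. The letters $M$ and $N$ stand for nonzero finitely generated graded $S$-modules, and homomorphisms preserve degrees. We write $M(-a)_k=M_{k-a}$ and $[r]=\{1,\ldots,r\}$. The \emph{socle} of $M$ is $\soc M=0:_M\m$. A graded module killed by $\m$ is just a graded vector space, so a short exact sequence splits whenever $\m$ kills its middle term.

Local cohomology with support in $\m$ is denoted by $H^i(M)$. Besides the long exact sequence, we need two of its basic properties, see \cite[Sections 3.5 and 3.6]{BH}: each element of $H^i(M)$ is killed by a power of $\m$, and a module of finite length has no local cohomology for $i>0$.

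If $\dim M=d$, a \emph{homogeneous system of parameters} (h.s.o.p.) is a sequence $\Theta$ of $d$ homogeneous elements of $\m$ for which $M/\Theta M$ has finite length. It is an \emph{l.s.o.p.} if its terms are linear forms. A \emph{partial h.s.o.p.} is a sequence that extends to an h.s.o.p.; it may be empty or full. One of length one is a \emph{parameter}. A partial h.s.o.p.\ remains one if terms are permuted, omitted, or replaced by their powers. If $\theta$ is a parameter, then $\dim M/\theta M=d-1$, and $\Theta$ is a partial h.s.o.p.\ for $M/\theta M$ exactly when $(\theta,\Theta)$ is one for $M$.

The module $M$ is \emph{Buchsbaum} if every h.s.o.p.\ $\theta_1,\ldots,\theta_d$ satisfies
\[
(\theta_1,\ldots,\theta_{i-1})M:\theta_i=(\theta_1,\ldots,\theta_{i-1})M:\m
\qquad\mbox{for } 1\le i\le d.
\]
For the systems that begin with a given parameter $\theta$, the case $i=1$ and the cases $i>1$ say, respectively, that
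\begin{equation}\label{def}
0:_M\theta=\soc M \qquad\mbox{and}\qquad M/\theta M \mbox{ is Buchsbaum.}
\end{equation}
Our goal is the following result.

\begin{theorem}[Novik--Swartz]\label{main}
Let $\Theta$ be an l.s.o.p.\ for a Buchsbaum module $M$ of dimension $d$. Then $\soc H^d(M)$ has a graded submodule $\cS$ such that, in every degree $k$,
\[
(\soc M/\Theta M)_k\;\cong\;\Bigl(\,\bigoplus_{j=0}^{d-1}\bigl(H^j(M)_{k-j}\bigr)^{\oplus\binom dj}\Bigr)\oplus\cS_{k-d}.
\]
\end{theorem}

We first record the standard exact sequence of a parameter.

\begin{lemma}\label{les}
Let $\theta$ be a parameter of degree $a$ for a Buchsbaum module $M$. For each $i\ge0$ there is an exact sequence
\[
H^i(M)(-a)\xrightarrow{\theta}H^i(M)\xrightarrow{\pi}H^i(M/\theta M)
\xrightarrow{\delta}H^{i+1}(M)(-a)\xrightarrow{\theta}H^{i+1}(M),
\]
where $\pi$ is induced by the projection. The map $\delta$ is natural for homomorphisms between Buchsbaum modules that have $\theta$ as a parameter.
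\end{lemma}

\begin{proof}
By (\ref{def}), the surjection $\mu:M(-a)\to\theta M$, $y\mapsto\theta y$, has a kernel of finite length. So $H^i(\mu)$ is onto for $i=0$ and bijective for $i>0$. Substitute this into the long exact sequence of $0\to\theta M\to M\to M/\theta M\to0$, taking $\delta$ to be the connecting homomorphism followed by $H^{i+1}(\mu)^{-1}$. Naturality holds because a homomorphism $M\to N$ sends $\theta M$ into $\theta N$ and commutes with $\mu$.
\end{proof}

Now let $\Theta=(\theta_1,\ldots,\theta_r)$ be a partial h.s.o.p.\ for a Buchsbaum module $M$, and put $a_C=\sum_{i\in C}\deg\theta_i$ for $C\subseteq[r]$. We define
\[
\psi_M^\Theta:\ \soc(M/\Theta M)\longrightarrow H^r(M)(-a_{[r]})
\]
recursively. For $r=0$ it is the inclusion $\soc M\subseteq H^0(M)$. For $r>0$, set
\[
\Theta'=(\theta_1,\ldots,\theta_{r-1}),\qquad \bM=M/\theta_rM,\qquad
\psi_M^\Theta=\delta\circ\psi_{\bM}^{\Theta'}.
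\]
This makes sense because $\bM$ is Buchsbaum and $\bM/\Theta'\bM=M/\Theta M$. Being a composite of natural maps, $\psi^\Theta_M$ is natural for homomorphisms between Buchsbaum modules that have $\Theta$ as a partial h.s.o.p. The two modules need not have the same dimension.

\begin{theorem}\label{partial}
Let $\Theta$ be a partial h.s.o.p.\ of length $r$ for a Buchsbaum module $M$ of dimension $d$. Then
\begin{enumerate}
\item[\rm(a)] $\displaystyle \ker\psi_M^\Theta\cong\bigoplus_{C\subsetneq[r]}H^{|C|}(M)(-a_C)$, and
\item[\rm(b)] if $r<d$, then $\psi_M^\Theta$ is onto; in particular, $\m H^r(M)=0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} is part (a) for $r=d$ and linear $\Theta$. Indeed, define $\cS$ by $\cS(-d)=\im\psi_M^\Theta$. As an image of a socle, $\cS$ lies in $\soc H^d(M)$. Moreover, $\soc(M/\Theta M)\cong\ker\psi_M^\Theta\oplus\cS(-d)$, and $[d]$ has $\binom dj$ subsets $C$ of size $j$, each with $a_C=j$.

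\begin{proof}[Proof of Theorem~\ref{partial}]
We induct on $r$, for all $M$ and $\Theta$ at once. For $r=0$, both sides of (a) vanish. If $d>0$, choose a parameter $\theta$. Any element of $H^0(M)$ is killed by a power of $\theta$, which is again a parameter, and so it lies in $\soc M$ by (\ref{def}). This is (b).

Let $r>0$, and write $\psi=\psi_M^\Theta$ and $\bpsi=\psi_{\bM}^{\Theta'}$, so that $\psi=\delta\circ\bpsi$.

\smallskip
(a) By the inductive hypothesis (b), $\m$ kills $H^i(M)$ for $i\le r-1$ and $H^i(\bM)$ for $i\le r-2$. Lemma~\ref{les} therefore shows that $\pi$ is injective on $H^{r-1}(M)$ and that
\begin{equation}\label{split}
H^i(\bM)\cong H^i(M)\oplus H^{i+1}(M)(-\deg\theta_r)\qquad\mbox{for } i\le r-2.
\end{equation}
Naturality of $\psi^{\Theta'}$, applied to the projection $M\to\bM$, gives the commutative square
\begin{equation}\label{square}
\begin{CD}
\soc(M/\Theta'M) @>{\psi_M^{\Theta'}}>> H^{r-1}(M)(-a_{[r-1]})\\
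@V{p}VV @VV{\pi}V\\
\soc(M/\Theta M) @>{\bpsi}>> H^{r-1}(\bM)(-a_{[r-1]}).
\end{CD}
\end{equation}
Its top arrow is onto by induction, since $r-1<d$. Hence the image of $\bpsi$ contains $\im\pi=\ker\delta$. It follows that $\bpsi$ maps $\ker\psi=\bpsi^{\,-1}(\ker\delta)$ onto $\im\pi$, and so
\[
\ker\psi\;\cong\;\ker\bpsi\,\oplus\,H^{r-1}(M)(-a_{[r-1]}).
\]
By the inductive hypothesis (a) for $\bM$ and by (\ref{split}),
\[
\ker\bpsi\;\cong\bigoplus_{C\subsetneq[r-1]}
\Bigl(H^{|C|}(M)(-a_C)\oplus H^{|C|+1}(M)(-a_{C\cup\{r\}})\Bigr).
\]
This sum has one term for each proper subset of $[r]$ other than $[r-1]$, which proves (a).

\smallskip
(b) If $r<d$, then $r-1<\dim\bM$, so $\bpsi$ is onto by induction. Thus, up to a shift,
\[
\im\psi=\im\delta=0:_{H^r(M)}\theta_r .
\]
The same reasoning applies with $\theta_r^t$ in place of $\theta_r$, for any $t\ge1$. So each module $0:_{H^r(M)}\theta_r^t$ is an image of a socle, and is killed by $\m$. The union of these modules is $H^r(M)$. Therefore $\m H^r(M)=0$, and the displayed annihilator is all of $H^r(M)$.
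\end{proof}

\begin{remark}
The grading was used only to record shifts. With the shifts erased and $\field$ replaced by the residue field, the argument proves Theorems~\ref{main} and~\ref{partial} for any system of parameters, respectively partial system of parameters, of a Buchsbaum module over a Noetherian local ring.
\end{remark}

\section{Goto's submodule and face numbers}

The square (\ref{square}) also tells us which socle elements form the kernel. Write $\Theta_i$ for $\Theta$ with $\theta_i$ omitted. For an h.s.o.p.\ $\Theta$, Goto's submodule is
\[
\Sigma=\Theta M+\sum_{i=1}^d(\Theta_iM:\theta_i)\subseteq M.
\]
The next statement is \cite[Theorem 2.3]{MNY}, the graded form of \cite[Proposition 3.6]{Go}.

\begin{corollary}
Let $\Theta$ be an h.s.o.p.\ for a Buchsbaum module $M$ of dimension $d$. Then
\[
\Sigma/\Theta M=\ker\psi_M^\Theta\cong\bigoplus_{C\subsetneq[d]}H^{|C|}(M)(-a_C),
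\]
and $M/\Sigma$ embeds in $H^d(M)(-a_{[d]})$.
\end{corollary}

\begin{proof}
For a partial h.s.o.p.\ of length $r$, the composite of the maps $\delta$ is defined on all of $H^0(M/\Theta M)$. Call this extension $\Psi$, and let $\bPsi$ be the corresponding extension of $\bpsi$. If $r>0$, the square (\ref{square}) gives $\ker\delta=\bPsi(\im p)$, whence $\ker\Psi=\ker\bPsi+\im p$. By induction on $r$, the kernel of $\Psi$ is the sum of the images of $\soc(M/\Theta_iM)$ for $1\le i\le r$. In particular it lies in the socle, and so equals $\ker\psi_M^\Theta$.

Now let $r=d$. The domain of $\Psi$ is then $M/\Theta M$, and the definition of a Buchsbaum module gives $\soc(M/\Theta_iM)=(\Theta_iM:\theta_i)/\Theta_iM$. Thus $\ker\Psi=\Sigma/\Theta M$, and both claims follow from Theorem~\ref{partial}(a).
\end{proof}

The passage to face numbers is as in \cite[Theorem 3.5]{NS}. Let $\Delta$ be a $(d-1)$-dimensional simplicial complex whose face ring $\field[\Delta]$ is Buchsbaum, with $\field$ infinite. Let $\Theta$ be an l.s.o.p., let $(h_0,\ldots,h_d)$ be the $h$-vector, and let $\beta_i$ be the reduced Betti numbers over $\field$. Hochster's formula \cite[Theorem II.4.1]{St} gives $\dim_\field H^j(\field[\Delta])_0=\beta_{j-1}$, while Schenzel's formula \cite{Sch81} reads
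\[
\dim_\field(\field[\Delta]/(\Theta))_j=h_j+\binom dj\sum_{i=0}^{j-1}(-1)^{j-i-1}\beta_{i-1}.
\]
For $j<d$, Theorem~\ref{main} shows that the socle of $\field[\Delta]/(\Theta)$ has dimension at least $\binom dj\beta_{j-1}$ in degree $j$. Consequently $h_j\ge\binom dj\sum_{i=0}^{j}(-1)^{j-i}\beta_{i-1}$.

\section{Concluding remarks}

\subsection{What has been removed}

The chain of connecting homomorphisms from $M/\Theta M$ to $H^d(M)$ filters the kernel of the composite by $d$ layers, and the difficulty is to show that every layer lifts to the socle. In \cite{NS} this is done by stacking commutative squares, writing out the kernel of each partial composite, and proving by a further induction that the relevant preimages lie in the socle (Lemmas 2.7--2.9). A separate induction computes the layers (Lemma 2.5).

In Theorem~\ref{partial} only the last layer is ever lifted, since the other layers make up $\ker\bpsi$. The lifting is part (b) for the shorter sequence. As $\psi$ is defined on the socle from the start, no preimage has to be tested for membership in it.

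The facts on Buchsbaum modules quoted in \cite[Lemma 2.1]{NS} are not needed as input either. In particular, $\m H^i(M)=0$ for $i<d$ comes out of the induction. That fact, the device of raising a parameter to a power, and the splitting (\ref{split}) are classical, see \cite{SV}. We also make no use of the deeper characterizations of Buchsbaum modules, such as the surjectivity criterion \cite{SV} or Schenzel's criterion in the derived category \cite{Sch82}.

\subsection{The top summand}

Part (b) of Theorem~\ref{partial} fails for $r=d$, even if $H^d(M)$ is replaced by its socle. Take the one-dimensional Buchsbaum module $M=\field[x,y]/(x^2,xy)$. Both $H^0(M)$ and $\soc H^1(M)$ have length one. The socle of $M/yM$ has length one, so $\psi_M^{(y)}=0$ by part (a). The socle of $M/y^2M$ has length two, so the image of $\psi_M^{(y^2)}$ is the whole socle of $H^1(M)$, up to a shift. Thus the image of $\psi_M^\Theta$ can depend on the h.s.o.p., while the kernel, apart from its grading, cannot.

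\end{document}
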